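\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}

\title{Finitely many collisions on a comb:\\ first in, first out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\E{{\bf E}}
\def\P{{\bf P}}
\def\G{{\bf G}}
\def\HH{{\bf H}}
\def\Z{{\bf Z}}
\DeclareMathOperator{\Comb}{Comb}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krishnapur and Peres that two
independent random walks on the comb over an infinite regular graph almost
surely collide finitely often. If the walkers meet in a tooth, then by symmetry
the one who entered first has at least an even chance of leaving first. This
reduces the theorem to a first moment bound on entrance and exit times, and no
transition probability of the comb has to be estimated. The method also covers
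bases of bounded degree and teeth that are copies of $\Z^2$.
\end{abstract}

\section{Introduction}

P\'olya came to study random walks after running into the same couple again
and again on a stroll. On a lattice, two walkers keep meeting exactly when a
single walker keeps returning home. Krishnapur and Peres~\cite{kp}, who recount
the story, discovered that on a comb a walker may keep returning while two
walkers eventually part for good. The purpose of this note is to prove their
theorem more simply.

All graphs below are connected and locally finite. A \emph{collision} of two
walks $X,Y$ is a time $n$ with $X_n=Y_n$. A graph has the {\bf finite collision
property} if, for independent simple random walks with any common starting
point, the set of collisions is almost surely finite.

\begin{definition}
The graph $\Comb(\G)$ has vertex set $V(\G)\times\Z$. Its \emph{vertical} edges
join $(x,h)$ to $(x,h+1)$, and its \emph{horizontal} edges join $(x,0)$ to
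$(y,0)$ whenever $x$ and $y$ are adjacent in $\G$. The set $\{x\}\times\Z$ is
the \emph{tooth} at $x$.
\end{definition}

\begin{theorem}[Krishnapur and Peres]\label{thm:main}
If $\G$ is an infinite graph whose vertices all have the same degree $d$, then
$\Comb(\G)$ has the finite collision property.
\end{theorem}

The statement in~\cite{kp} also assumes that $\G$ is recurrent. This makes the
comb recurrent, but is not needed for the conclusion. Some comments on earlier
work are in order.

\begin{itemize}
\item On a recurrent comb the expected number of collisions is infinite, so
they have to be counted in groups. The proof in~\cite{kp} groups them into
dyadic boxes of time and height. It bounds the chance of a collision at time $n$
and a given height by $Cn^{-5/4}$, shows that one collision brings many others
in expectation, and discards large heights by the law of the iterated
logarithm. For combs with teeth of polynomial length, Barlow, Peres and
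Sousi~\cite{bps} group by tooth and dyadic height, and the main work goes into
heat kernel bounds. For $\G=\Z$, Cs\'aki, F\"oldes and R\'ev\'esz~\cite{cfr}
show that the distance between the walkers eventually exceeds
$n^{1/4-\epsilon}$, using uniform asymptotics for transition probabilities.

\item We group collisions according to how many horizontal steps each walker
has made. The closest precedent is the count of times at which one walker
enters the tooth occupied by the other, introduced by Chen and Chen~\cite{cc}
and developed, together with heat kernel bounds, in~\cite{dnns}. A related
picture appears in the physics paper~\cite{accs}. What we add is
Lemma~\ref{lem:swap}, which makes it unnecessary to know where the walkers are
within a tooth, or how likely they are to meet there.

\item The tools are old. The symmetry between the futures of two paths that
have met underlies the formula of Karlin and McGregor~\cite{km}. Treating teeth
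as heavy-tailed waiting times goes back at least to Weiss and Havlin~\cite{wh}.
The separation of horizontal from vertical motion and the use of
\eqref{eq:base} below are as in~\cite{kp}.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $X,Y$ be independent simple random walks on $\Comb(\G)$. We may start both
at a vertex $(o,0)$, since from there they reach any given vertex together with
positive probability. The letters $c,C$ stand for positive constants that
depend only on the graph and may vary from line to line.

Let $\sigma_0=0$ and let $\sigma_r$ be the time at which $X$ completes its
$r$th horizontal step. We call $[\sigma_r,\sigma_{r+1})$ the $r$th \emph{stay}
of $X$. It is spent in the tooth at some vertex $U_r$, and its length
$T_r=\sigma_{r+1}-\sigma_r$ is finite because $\Z$ is recurrent. Define
$\tau_s,U'_s,T'_s$ in the same way for $Y$. As the degree is constant, the
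lengths $T_r,T'_s$ are independent copies of one random variable $T$. They are
independent of $U$ and $U'$, which are independent simple random walks on $\G$.
For $r,s\ge0$ put
\begin{align*}
A_{r,s}&=\{X_n=Y_n\text{ for some $n$ with }
   \sigma_r\le\tau_s\le n<\min(\sigma_{r+1},\tau_{s+1})\},\\
B_{r,s}&=\{\sigma_r\le\tau_s<\sigma_{r+1}\le\tau_{s+1}\}.
\end{align*}
In both events the two stays overlap and that of $X$ begins first, ties being
allowed. In $A_{r,s}$ they contain a collision; in $B_{r,s}$ the stay of $X$
also ends first.

\begin{lemma}\label{lem:swap}
$\P[A_{r,s}]\le 2\,\P[U_r=U'_s]\,\P[B_{r,s}]$.
\end{lemma}

\begin{proof}
Let $N$ be the least $n$ as in the definition of $A_{r,s}$. This is a stopping
time for $(X,Y)$, and $A_{r,s}=\{N<\infty\}$. At time $N$ the walkers are at
the same vertex, so by the strong Markov property their waiting times
$\sigma_{r+1}-N$ and $\tau_{s+1}-N$ for the next horizontal step are
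conditionally i.i.d. Hence, given $A_{r,s}$, we have
$\sigma_{r+1}\le\tau_{s+1}$ with probability at least $1/2$. Since $A_{r,s}$
also forces $U_r=U'_s$,
\begin{equation}\label{eq:swap}
\P[A_{r,s}]\le 2\,\P[\{U_r=U'_s\}\cap B_{r,s}].
\end{equation}
The two events on the right are independent.
\end{proof}

\begin{lemma}\label{lem:overlap}
If $k=r+s\ge1$, then $\P[B_{r,s}]\le Ck^{-2}(1+\log k)$.
\end{lemma}

\begin{proof}
The return time of simple random walk on $\Z$ has generating function
$1-\sqrt{1-z^2}$. Conditioning on whether the first step is horizontal, we see
that $\varphi(z)=\E[z^T]$ satisfies
$(d+2)\varphi=dz+2(1-\sqrt{1-z^2})\varphi$. Thus
\[
\varphi(z)=\frac{dz}{d+2\sqrt{1-z^2}},\qquad |z|\le1 .
\]
Taking $z=e^{-1/t}$ with $t\ge1$ gives, by Markov's inequality,
\begin{equation}\label{eq:tail}
\P[T\ge t]\le\frac{1-\varphi(e^{-1/t})}{1-e^{-1}}\le\frac{C}{\sqrt t}.
\end{equation}
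Next take $z=e^{i\theta}$. Then $1-z^2$ has modulus $2|\sin\theta|$ and
nonnegative real part, so its square root has real part at least
$|\sin\theta|^{1/2}$. Therefore
$|\varphi(e^{i\theta})|\le\exp(-c|\sin\theta|^{1/2})$. As $D=\tau_s-\sigma_r$
is a signed sum of $k$ independent copies of $T$, Fourier inversion gives, for
every integer $m$,
\begin{equation}\label{eq:atom}
\P[D=m]\le\frac1{2\pi}\int_{-\pi}^{\pi}|\varphi(e^{i\theta})|^k\,d\theta
\le\int_0^\infty e^{-ck\sqrt\theta}\,d\theta=\frac{C}{k^2}.
\end{equation}

Let $M=\min(T_r,T'_s)$. On $B_{r,s}$ the overlap of the two stays has length
$\sigma_{r+1}-\tau_s=T_r-D$, and it is no longer than either stay. So
\begin{equation}\label{eq:window}
B_{r,s}\subseteq\{1\le T_r-D\le M\}.
\end{equation}
Given $T_r$ and $T'_s$, this leaves $M$ possible values for $D$, which is
independent of $(T_r,T'_s)$. By \eqref{eq:atom} and then \eqref{eq:tail},
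\[
\P[B_{r,s}]\le\frac{C}{k^2}\,\E[\min(M,k^2)]
=\frac{C}{k^2}\sum_{t=1}^{k^2}\P[T\ge t]^2
\le\frac{C(1+\log k)}{k^2}.\qedhere
\]
\end{proof}

To finish, write $p^{(k)}$ for the $k$-step transition probabilities on the
base $\G$. We use the standard fact that $p^{(k)}(o,o)\le Ck^{-1/2}$ for
$k\ge1$ on every infinite connected graph of bounded degree
\cite[Corollary~14.6]{woess}. Since $p$ is symmetric, for $r+s=k\ge1$ we have
\begin{equation}\label{eq:base}
\P[U_r=U'_s]=\sum_x p^{(r)}(o,x)\,p^{(s)}(x,o)=p^{(k)}(o,o)\le Ck^{-1/2}.
\end{equation}
There are $k+1$ such pairs $(r,s)$, so the two lemmas yield
\begin{equation}\label{eq:sum}
\sum_{r,s\ge0}\P[A_{r,s}]\le
1+C\sum_{k\ge1}(k+1)\cdot\frac1{\sqrt k}\cdot\frac{1+\log k}{k^2}<\infty .
\end{equation}
Almost surely, then, only finitely many $A_{r,s}$ occur, and the same is true
with $X$ and $Y$ interchanged. Hence only finitely many pairs of stays contain
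a collision. Every stay is finite, and the theorem follows. \qed

\begin{remark}
Any polynomial decay of $p^{(k)}(o,o)$ would do in \eqref{eq:sum}, so the
appeal to~\cite{woess} can be replaced by the following few lines. Let
$f=p^{(k)}(o,\cdot)$, let $P$ be the transition operator of $\G$, and let
$o=x_0,x_1,\dots$ be every second vertex of an infinite self-avoiding path.
Since $p^{(2)}(x_j,x_{j+1})\ge d^{-2}$,
\[
d^{-2}\sum_j\bigl(f(x_j)-f(x_{j+1})\bigr)^2\le\langle f,(I-P^2)f\rangle
\le\max_{|u|\le1}u^{2k}(1-u^2)\le\frac1k .
\]
For each $\ell\ge1$ some $j<\ell$ has $f(x_j)\le1/\ell$, so
$f(o)\le1/\ell+d\sqrt{\ell/k}$ by Cauchy--Schwarz. The choice
$\ell=\lceil k^{1/3}\rceil$ gives $p^{(k)}(o,o)\le Ck^{-1/3}$.
\end{remark}

\section{More Examples}

The proof of Theorem~\ref{thm:main} is complete. We now show that the same
method handles the other family of examples in~\cite{kp}, and that the degree
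need not be constant.

\begin{definition}
For $\HH=\Z$ or $\Z^2$, the graph $\Comb(\G,\HH)$ is formed by taking one copy
of $\HH$ for each vertex of $\G$ and identifying its origin with that vertex.
\end{definition}

\begin{theorem}\label{thm:more}
If $\G$ is infinite and has bounded degrees, then $\Comb(\G,\Z)$ and
$\Comb(\G,\Z^2)$ have the finite collision property.
\end{theorem}

For recurrent $\G$ of constant degree the second assertion is Theorem~3.1
of~\cite{kp}. Both assertions are stated for recurrent $\G$ of bounded degree
in~\cite{ggn}, where they are attributed to~\cite{kp}.

\begin{proof}
Keep the notation of Section~\ref{sec:proof}. The proof of \eqref{eq:swap} is
unchanged. Reversibility gives
$\P[U_r=U'_s]\le Cp^{(k)}(o,o)\le Ck^{-1/2}$ for $k=r+s\ge1$. Summing as in
\eqref{eq:sum}, we see that it is enough to prove
\begin{equation}\label{eq:goal}
\P[B_{r,s}\mid U,U']\le Ck^{-7/4}.
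\end{equation}
From now on condition on $U$ and $U'$. The lengths of the stays are then
independent, and the law of each depends only on the degree $d$ of the
corresponding vertex of $\G$. Only finitely many degrees occur, so all
constants can be chosen uniformly. For $\HH=\Z$ the proof of
Lemma~\ref{lem:overlap} now gives \eqref{eq:goal}.

Let $\HH=\Z^2$, and let $\Gamma(z)$ be the generating function of its return
probabilities. The return time has generating function $1-1/\Gamma$, so
conditioning on the first step gives $\varphi(z)=dz/(d+4/\Gamma(z))$. The
return probability at time $2n$ is
$16^{-n}\binom{2n}{n}^2=(\pi n)^{-1}+O(n^{-2})$, whence
\[
\Gamma(z)=\frac1\pi\log\frac1{1-z^2}+O(1)\qquad(|z|\le1,\ z\ne\pm1).
\]
In particular $\Gamma$ has bounded imaginary part, and
$\operatorname{Re}(1/\Gamma(e^{i\theta}))\sim\pi/\log(1/|\theta|)$ as
$\theta\to0$. The same two choices of $z$ as before show that, for some
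$\delta\in(0,1)$,
\[
\P[T\ge t]\le\frac{C}{\log t}\quad(t\ge2),\qquad
|\varphi(e^{i\theta})|\le\exp\Bigl(-\frac{c}{\log(1/|\theta|)}\Bigr)
\quad(0<|\theta|\le\delta).
\]
In place of Fourier inversion we use Esseen's inequality
\cite[Chapter~III]{petrov}. It states that there is an absolute constant $C$
such that, for every real random variable $D$ and every $\lambda>0$,
\[
\sup_x\P[x\le D\le x+\lambda]\le
C\lambda\int_{-1/\lambda}^{1/\lambda}\bigl|\E[e^{i\theta D}]\bigr|\,d\theta .
\]
Apply this to \eqref{eq:window} with $\lambda=M/\delta$, and use
$e^{-x}\le Cx^{-7/4}$ for $x>0$. We obtain
\[
\P[B_{r,s}\mid T_r,T'_s]\le
CM\int_0^{\delta/M}\Bigl(\frac{\log(1/\theta)}{k}\Bigr)^{7/4}d\theta
\le C\Bigl(\frac{1+\log M}{k}\Bigr)^{7/4}.
\]
Finally, $\P[\log M\ge x]\le Cx^{-2}$ for $x\ge1$, so $(1+\log M)^{7/4}$ has
bounded mean. This proves \eqref{eq:goal}.
\end{proof}

\section{Questions}

\begin{itemize}
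\item The tail of the series \eqref{eq:sum} shows that the walkers collide
after making a total of $k\ge2$ or more horizontal steps with probability at
most $Ck^{-1/2}\log k$. Is this the true order for $\Comb(\Z)$?

\item Inequality \eqref{eq:swap} holds for any recurrent teeth. Some hypothesis
is nevertheless needed for \eqref{eq:goal}, since Gurel-Gurevich and
Nachmias~\cite{ggn} constructed an infinite recurrent tooth of bounded degree
whose comb over $\Z$ lacks the finite collision property. For teeth of bounded
degree, can one tell whether the comb has this property from the law of $T$
alone?
\end{itemize}

\end{document}
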